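\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\sr}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}_s}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A refined sharp bilinear estimate]{A refinement of the sharp bilinear estimate for the Klein--Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Jeavons's sharp bilinear inequality for the Klein--Gordon equation on $\sr^{d+1}$ remains true, with the same constant, when its right-hand side is multiplied by a positive power of the correlation between the data and the exponential maximisers. This holds for every $d\geq3$, uniformly in the mass, and fails for $d=2$. In particular, the deficit is comparable to the squared distance from the maximisers. We prove the same for products of three or more solutions in every dimension $d\geq2$. We also find the exact range in which the associated null-form estimates are stable, and all maximising sequences for the $H^1$ Strichartz estimate in five spatial dimensions.
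\end{abstract}
\maketitle

\section{Introduction}
Let $d\geq2$, $s\geq0$ and $\phi_s(y)=(s^2+|y|^2)^{1/2}$. Write $u_j=e^{it\sqrt{s^2-\Delta}}f_j$ and $\widehat f(y)=\int f(x)e^{-ix\cdot y}\,dx$. Extending work of Ozawa--Rogers \cite{OR}, Quilodr\'an \cite{Q} and Bez--Rogers \cite{BR}, Jeavons \cite{J} proved that
\begin{equation}\label{J}
\|u_1u_2\|_{L^2(\sr^{d+1})}^2\leq\mathbf{KG}(d)\int_{\sr^{2d}}|\widehat{f_1}(y)|^2|\widehat{f_2}(z)|^2\phi_s(y)\phi_s(z)K_s(y,z)\,dy\,dz,
\end{equation}
where
\[
K_s(y,z)=\frac{(\phi_s(y)\phi_s(z)-y\cdot z-s^2)^{\frac{d-2}2}}{(\phi_s(y)\phi_s(z)-y\cdot z+s^2)^{\frac12}},\qquad
\mathbf{KG}(d)=\frac{2^{-\frac{d-1}2}|\mathbb S^{d-1}|}{(2\pi)^{3d-1}}.
\]
The constant is attained by exponentials. The aim of this paper is to insert on the right of \eqref{J} a factor which is at most one, equals one only for exponentials, and tends to zero as the data lose their correlation with exponentials.

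We treat products of $n\geq2$ solutions at once. Let $[\cdot,\cdot]$ be the Minkowski bilinear form, of signature $(+,-,\dots,-)$. We identify $y\in\sr^d$ with the point $p=(p^0,\dots,p^d)=(\phi_s(y),y)$ of the hyperboloid or cone $\HH$, which carries the Lorentz invariant measure $d\sigma=dy/\phi_s(y)$. Put
\[
g_j=\phi_s\widehat{f_j},\qquad F=g_1\otimes\dots\otimes g_n,\qquad P=p_1+\dots+p_n,
\]
and define a Hilbert norm on functions on $\HH^n$ by
\[
\|F\|^2=(2\pi)^{d+1-2nd}\int_{\HH^n}|F|^2\,\sigma^{*n}(P)\,d\sigma^n,
\]
where $\sigma^{*n}$ is the $n$-fold convolution of $\sigma$. Foschi's Cauchy--Schwarz argument \cite{F} gives
\begin{equation}\label{basic}
\|u_1\cdots u_n\|_{L^2(\sr^{d+1})}\leq\|F\|.
\end{equation}
For $n=2$ this is exactly \eqref{J}, and for $s=0$ it is the multilinear inequality of \cite{BR}. For rough data, the product is defined through its space-time Fourier transform.

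Let $\mathcal T$ be the set of $\zeta\in\mathbb C^{1+d}$ whose real part lies in the open forward light cone. Set
\[
E_\zeta=e^{-[\zeta,P]},\qquad \M=\{cE_\zeta:c\in\mathbb C,\ \zeta\in\mathcal T\},\qquad
\Theta(F)=\sup_{\zeta\in\mathcal T}\frac{|\langle F,E_\zeta\rangle|}{\|F\|\,\|E_\zeta\|}.
\]
Thus $0\leq\Theta(F)\leq1$ and $\dist(F,\M)^2=(1-\Theta(F)^2)\|F\|^2$.

\begin{theorem}\label{main}
Let $d,n\geq2$ and $(d,n)\neq(2,2)$. There is $\theta=\theta(d,n)\in(0,1)$ such that, for all $s\geq0$ and all data with $0<\|F\|<\infty$,
\begin{equation}\label{refined}
\Theta(F)\,\|F\|\leq\|u_1\cdots u_n\|_{L^2(\sr^{d+1})}\leq\Theta(F)^\theta\,\|F\|.
\end{equation}
Consequently,
\begin{equation}\label{stable}
\theta\dist(F,\M)^2\leq\|F\|^2-\|u_1\cdots u_n\|_{L^2(\sr^{d+1})}^2\leq\dist(F,\M)^2.
\end{equation}
Equality holds in \eqref{basic} if and only if $F\in\M$.
\end{theorem}

There is no additional constant in \eqref{refined}. When $\Theta(F)$ is near zero, the estimate is an inverse theorem with polynomial bounds. When $\Theta(F)$ is near one, it is a stability theorem in the sense of Bianchi--Egnell \cite{BE}, and the two-sided bound \eqref{stable} shows that the remainder has the optimal order. We do not determine the best $\theta$. One step of the proof uses compactness, so we obtain no numerical value for it.

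The excluded case is a true exception.

\begin{prop}\label{fail}
Let $d=n=2$. If $s>0$, there is a sequence of data with $f_1=f_2$ such that $\|u_1u_2\|_{L^2}/\|F\|\to1$ and $\limsup\Theta(F)\leq2^{-1/2}$. Thus \eqref{refined} and \eqref{stable} fail for every $\theta>0$. If $s=0$, then $\|E_\zeta\|=\infty$, and $\|u_1u_2\|_{L^2}^2\leq\frac12\|F\|^2$ for all data.
\end{prop}

In particular, the case $(d,s)=(2,0)$ has to be omitted from the sharpness assertion of \cite{J}, as it is in \cite{BR}.

Estimate \eqref{J} was extended to null forms by Bez--Jeavons--Ozawa \cite{BJO} for $s=0$ and by Cunanan--Shiraki \cite{CS} for $s>0$. Suppose that $\beta>\frac{1-d}4$, and also that $\beta>\frac{2-d}2$ if $s=0$. These authors proved that
\[
\big\||\Box|^\beta(u_1\overline{u_2})\big\|_{L^2}^2\leq\|F\|_\beta^2:=\mathbf{KG}(\beta,d)\int_{\HH^2}|F|^2([p_1,p_2]-s^2)^{2\beta}K_s\,d\sigma^2,
\]
where $\mathbf{KG}(\beta,d)$ is the explicit constant for which the $E_\zeta$ give equality. Our proof decides which of these inequalities are stable.

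\begin{cor}\label{null}
For $d$, $s$ and $\beta$ as above, the estimate
\[
\big\||\Box|^\beta(u_1\overline{u_2})\big\|_{L^2}^2+c\inf_{E\in\M}\|F-E\|_\beta^2\leq\|F\|_\beta^2
\]
holds for some $c>0$ if and only if $\beta\geq\frac{3-d}4$. In that case $c$ may be taken independent of $s$.
\end{cor}

From \eqref{J}, Jeavons obtained the best constant in
\begin{equation}\label{five}
\|e^{it\sqrt{1-\Delta}}f\|_{L^4(\sr^{5+1})}\leq C\|f\|_{H^1(\sr^5)}.
\end{equation}
He showed that the functions $\psi_a$ with $\widehat{\psi_a}=e^{-a\phi_1}/\phi_1$, once normalised, are maximising as $a\to0+$, and that every maximising sequence escapes to high frequency. We show that there are essentially no other maximising sequences.

\begin{cor}\label{seq}
A sequence $(f_k)$ of unit vectors in $H^1(\sr^5)$ is maximising for \eqref{five} if and only if there are $a_k\to0+$, $c_k\in\mathbb C$ and $(t_k,x_k)\in\sr^{1+5}$ such that
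\[
\big\|f_k-c_ke^{it_k\sqrt{1-\Delta}}\psi_{a_k}(\cdot+x_k)\big\|_{H^1}\to0.
\]
\end{cor}

The closest earlier results concern linear Strichartz estimates. Remainder terms for the wave equation were obtained by Negro \cite{N1,N2} and Gon\c calves--Negro \cite{GN}. When $s=0$ and $(d,n)$ is $(3,2)$ or $(2,3)$, the weight $\sigma^{*n}$ is constant and \eqref{stable} is a result of the kind found there. Refined Strichartz estimates, without sharp constants, are due to Ramos \cite{R}, Killip--Stovall--Visan \cite{KSV} and Candy \cite{Ca}, among others. In our setting the norm is in general not a tensor product norm. Also, for $s>0$ the maximisers do not form a single orbit of the symmetry group: they degenerate to Gaussians at one end and to maximisers on the cone at the other.

We borrow two main tools. One is the bilinear restriction theorem of Wolff and Tao, in the form given by Candy \cite{Ca}. The other is a differential operator which Desvillettes \cite{D} used to bound entropy dissipation in kinetic theory; see \cite{ST} for relativistic entropy dissipation estimates. The link between maximisers of bilinear estimates and collision invariants appears in \cite{BBJP}, and related sharp inequalities may be found in \cite{BV,C}.

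\section{Proof of Theorem \ref{main}}

\subsection{Reformulation}
For $p,q\in\HH$ with spatial parts $y,z$, let $\rho(p,q)^2=2([p,q]-s^2)$. Since $|y||z|\leq p^0q^0-s^2$, we have
\begin{equation}\label{rho}
2(|y||z|-y\cdot z)\leq\rho(p,q)^2\leq\min\{|y-z|^2,\ 4(p^0q^0-s^2)\}.
\end{equation}
Write $\rho_{ij}=\rho(p_i,p_j)$ and $R^2=[P,P]-n^2s^2=\sum_{i<j}\rho_{ij}^2$. We call a function $\K$ on $(0,\infty)$ a \emph{weight of type $(a,b)$} if
\[
\K(r)\asymp w(r):=r^a\Big(\frac{r+s}{1+s}\Big)^{b-a}\qquad\text{and}\qquad|r\K'(r)|\lesssim\K(r).
\]
Unless otherwise indicated, constants in this section depend only on $d,n,a,b$ and the constants in this definition. They never depend on $s$.

\begin{lemma}\label{conv}
As a function of $R$, $(1+s)^{n-1}\sigma^{*n}(P)$ is a weight of type $(a,b)$ with $a=(n-1)d-2$ and $b=(n-1)(d-1)-2$.
\end{lemma}

\begin{proof}
By Lorentz invariance we may take $P=(M,0)$. Use polar coordinates $y_j=t\omega_j$ on the subspace $\{\sum y_j=0\}$, whose unit sphere we call $\mathbb S$. Then
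\[
\sigma^{*n}(P)=c\int_{\mathbb S}\frac{t^{(n-1)d}}{N\prod_j\phi_s(t\omega_j)}\,d\omega,\qquad N=\sum_j\frac{t^2|\omega_j|^2}{\phi_s(t\omega_j)},
\]
where $t$ is determined by $\sum_j\phi_s(t\omega_j)=M$. We have $N\asymp M-ns\asymp t^2/(t+s)$ and $M\asymp t+s$. Hence $R\asymp t$ and $\partial\log R/\partial\log t=MN/R^2\asymp1$.

Next, $|\omega_j|(t+s)\lesssim\phi_s(t\omega_j)\leq t+s$. The function $\prod_j|\omega_j|^{-1}$ is integrable on $\mathbb S$, because $d\geq2$, some $|\omega_j|$ is $\gtrsim1$, and any $n-1$ of the $y_j$ are coordinates on the subspace. This gives $\sigma^{*n}(P)\asymp R^{(n-1)d-2}(R+s)^{1-n}$. The derivative bound holds because the logarithm of each factor of the integrand has bounded derivative in $\log t$.
\end{proof}

Let $\Pi$ be conditional expectation with respect to $P$, that is, the average over the level sets of $P$. The product $u_1\cdots u_n$ is $(2\pi)^{-nd}\int e^{i(t,x)\cdot P}(\Pi F)\sigma^{*n}\,dP$. So by Plancherel's theorem,
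\[
\|u_1\cdots u_n\|_{L^2}=\|\Pi F\|.
\]
Under the hypotheses of Theorem \ref{main}, both exponents in Lemma \ref{conv} are nonnegative.

For the rest of this section, $\K$ is any weight of type $(a,b)$ with $a,b\geq0$, and we redefine
\[
\|F\|^2=\int_{\HH^n}|F|^2\K(R)\,d\mu^n,\qquad \mu=(1+s)\sigma.
\]
Then $\Pi$ is an orthogonal projection fixing each $E_\zeta$, and our aim is to show that $\|\Pi F\|\leq\Theta(F)^\theta\|F\|$. Since $rw'/w=(as+br)/(r+s)$, the function $w$ is nondecreasing and doubling. Hence $\K(R)\asymp\sum_{i<j}w(\rho_{ij})$.

By \emph{symmetries} we mean Lorentz transformations, modulations $g_j\mapsto e^{i\mathbf x\cdot p}g_j$ with a common $\mathbf x\in\sr^{1+d}$, and dilations $(p,s)\mapsto(rp,rs)$. They preserve $\M$ and commute with $\Pi$. They take the norm to a multiple of a norm of the same kind, with the same constants. After applying one, we always renormalise so that $\|F\|=1$.

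To treat all masses together, put
\[
\kappa(y)=(1+s)(\phi_s(y)-s),\qquad v=\nabla\kappa.
\]
The function $\kappa$ is radial and convex, $\kappa(y)/|y|$ is nondecreasing in $|y|$, and
\[
\tfrac12\min(|y|,|y|^2)\leq\kappa\leq\max(|y|,|y|^2),\qquad
\min(1,|y|^{-1})\leq\frac{d\mu}{dy}\leq2\max(1,|y|^{-1}).
\]
If we set $\kappa=|y|^2/2$ for $s=\infty$, then $\kappa\in C^\infty(\sr^d\setminus\{0\})$ depends continuously on $s\in[0,\infty]$.

\subsection{Three lemmas}
Let $\Pi_{ij}$ be conditional expectation with respect to $p_i+p_j$ and the remaining variables. In the rest frame of $p_i+p_j$ we have $y_i=-y_j=r\omega$, and $\Pi_{ij}$ is the average over $\omega\in\mathbb S^{d-1}$. It is an orthogonal projection whose range contains that of $\Pi$. Call a set $Z$ \emph{$\eta$-thin} for the pair $(i,j)$ if $\Pi_{ij}1_Z\leq\eta$. In that case, for every $G$,
\begin{equation}\label{thin}
\|1_Z\Pi_{ij}G\|^2\leq\eta\|G\|^2.
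\end{equation}

\begin{lemma}\label{affine}
Let $\ell$ be an affine function on $\sr^{1+d}$ which is nonnegative on $\HH$, and let $0<\eta<1$. Then $\{(p,q):\ell(p)<\frac\eta2(\ell(p)+\ell(q))\}$ is $C\eta^{1/2}$-thin.
\end{lemma}

\begin{proof}
On each sphere, $\ell(p)=A+B\cdot\omega$ and $\ell(q)=A-B\cdot\omega$ with $|B|\leq A$. The condition forces $B\cdot\omega<-(1-\eta)|B|$, so $\omega$ lies in a cap of radius $O(\eta^{1/2})$.
\end{proof}

\begin{lemma}\label{four}
Let $\rho(p,q)>0$ and put $\bar\rho(p')^2=\frac12(\rho(p,p')^2+\rho(q,p')^2)$. Then for all $p',q'\in\HH$,
\[
w(\rho(p,q))\,w(\rho(p',q'))\lesssim w(\bar\rho(p'))\,w(\bar\rho(q')).
\]
\end{lemma}

\begin{proof}
Using the symmetries, we may assume that the spatial parts of $p$ and $q$ are opposite unit vectors. Then $\rho(p,q)=2$ and
\begin{equation}\label{bar}
\bar\rho(y)^2=2\big(\phi_s(y)\phi_s(1)-s^2\big)\asymp\kappa(y)+\min(s,1).
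\end{equation}
Let $r_1\leq r_2$ be the two numbers $\bar\rho(p')$, $\bar\rho(q')$, and let $\rho=\rho(p',q')$.

If $s\leq1$, then $\bar\rho^2\asymp\phi_s$, so \eqref{rho} gives $\rho\lesssim r_1r_2$. The numbers $r_1$, $r_2$ and $r_1r_2$ are all $\gtrsim s$, and $w(r)\asymp r^b$ for $r\gtrsim s$. The claim follows.

If $s\geq1$, then $\bar\rho^2\asymp1+s(\phi_s-s)$, so \eqref{rho} gives $\rho\lesssim r_2\max(1,r_1/s)$. For $r_1\leq s$ we use $w(\rho)\lesssim w(r_2)$ and $w(r_1)\gtrsim1$. For $r_1>s$ we use $w(r_1r_2/s)\asymp w(r_1)w(r_2)/w(s)$ and $w(s)\geq1$.
\end{proof}

Let $Uh(t,x)=\int e^{i(t\kappa(y)+x\cdot y)}h\,d\mu$.

\begin{lemma}\label{restr}
Suppose that $|y_1|,|y_2|\leq C_0$ and $y_1\cdot y_2\leq-1/C_0$. There are $\delta,C>0$, depending only on $d$ and $C_0$, such that
\[
\|Uh_1\,Uh_2\|_{L^{7/4}(\sr^{1+d})}\leq C\|h_1\|_{L^2(\mu)}\|h_2\|_{L^2(\mu)}
\]
whenever $h_j$ is supported in $B(y_j,\delta)$.
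\end{lemma}

\begin{proof}
Let $\Lambda_j=B(y_j,4\delta)$. For small $\delta$, \cite[Theorem 1.2]{Ca} gives such an estimate in $L^r$ for every $\frac{d+3}{d+1}<r\leq2$, under the following hypotheses. The phase $\kappa$ is bounded in $C^{5d}(\Lambda_j)$, with $|\nabla^2\kappa|\asymp1$ there, and
\begin{equation}\label{candy}
|(v(y)-v(y'))\wedge(v(y)-v(z))|\gtrsim|y-y'|
\end{equation}
whenever $\{j,k\}=\{1,2\}$, $y,y'\in\Lambda_j$, $z,\xi-y,\xi-y'\in\Lambda_k$, and $\kappa(y)+\kappa(\xi-y)=\kappa(y')+\kappa(\xi-y')$. The resulting constant depends only on $d,r,\delta$ and these bounds.

Only \eqref{candy} needs checking. Let $\omega=(y-y')/|y-y'|$. Rolle's theorem gives $\omega\cdot(v(y)-v(z))=O(\delta)$. Since $y\cdot z<0$, the component of $v(y)-v(z)$ along $y$ is $\gtrsim1$. So $\omega$ makes an angle $\gtrsim1$ with $\pm y$. The matrix $\nabla^2\kappa(y)$ is nonnegative, with eigenvalue $|v(y)|/|y|\gtrsim1$ on $y^\perp$. Hence $\omega\cdot(v(y)-v(y'))\gtrsim|y-y'|$. Now use the inequality $|A\wedge B|\geq|B||A\cdot\omega|-|A||B\cdot\omega|$.
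\end{proof}

\subsection{The inverse theorem}
In this subsection $0<\lambda\leq\frac12$. We write $A\lessapprox B$ for $A\leq\lambda^{-C}B$, and $A\approx B$ for $A\lessapprox B\lessapprox A$. At each occurrence, $\eta$ is a sufficiently large power of $\lambda$.

\begin{lemma}\label{inverse}
Let $F=g_1\otimes\dots\otimes g_n$ satisfy $\|F\|=1$ and $\|\Pi F\|\geq\lambda$. Then $\Theta(F)\gtrapprox1$. Moreover, after applying symmetries, there are cubes $A_j\subset B(0,C)$ such that
\begin{equation}\label{cubes}
\prod_j\|g_j\|_{L^2(A_j,\mu)}\lesssim1,\qquad\prod_j\Big|\int_{A_j}g_j\,d\mu\Big|\gtrapprox1.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: domination by a product measure.} Let $\Phi=\Pi F$. By the Cauchy--Schwarz inequality,
\[
\lambda^2\leq\langle|F|,|\Phi|\rangle\leq\sqrt2\,\|\min(|F|,|\Phi|)\|.
\]
After relabelling, the restriction of $\min(|F|,|\Phi|)^2\K\,d\mu^n$ to $\{\rho_{12}=\max\rho_{ij}\}$ therefore has mass $\gtrsim\lambda^4$. Let $\nu$ be its marginal in $(p,q)=(p_1,p_2)$. By \eqref{thin}, $\nu(Z)\leq t$ for every $t$-thin set $Z$. Also
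\[
\nu\lesssim\pi:=\Big(\prod_{j\geq3}\|g_j\|_{L^2(\mu)}^2\Big)|g_1(p)|^2|g_2(q)|^2w(\rho(p,q))\,d\mu(p)\,d\mu(q),
\]
and the total mass satisfies $|\pi|\lesssim1$, because $w(\rho_{12})\lesssim\K(R)$. Let $m_1,m_2$ be the marginals of $\pi$.

With $\bar\rho$ as in Lemma \ref{four}, let $\mathcal G$ be the set of $(p,q,p',q')$ such that $\rho(p,q')\geq\eta\bar\rho(q')$ and $\rho(q,p')\geq\eta\bar\rho(p')$. The functions $\rho(\cdot,p')^2$ and $\rho(\cdot,q')^2$ are affine. So by Lemma \ref{affine}, for fixed $(p',q')$ the excluded pairs $(p,q)$ form a $C\eta$-thin set. On $\mathcal G$, Lemma \ref{four} gives
\[
d\pi(p,q)\,d\pi(p',q')\lessapprox d\pi(p,q')\,d\pi(p',q).
\]
Hence the measure $\nu'(S)=|\pi|^{-1}(\nu\otimes\pi)(\mathcal G\cap(S\times\HH^2))$ satisfies
\begin{equation}\label{dom}
\nu'\leq\nu,\qquad|\nu'|\geq\tfrac12|\nu|\gtrapprox1,\qquad\nu'\lessapprox m_1\otimes m_2.
\end{equation}

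\emph{Step 2: a pigeonhole principle.} Let $\nu'(S)\gtrapprox1$, and let $\ell$ be as in Lemma \ref{affine} and positive almost everywhere. We claim that there are $t>0$ and $S'\subset S$, with $\nu'(S')\gtrapprox1$, on which $\ell(p)\approx\ell(q)\approx t$.

By Lemma \ref{affine}, we may discard the pairs with $\ell(p)/\ell(q)\notin[\eta,\eta^{-1}]$. Let $I_k=\{\eta^{k+1}<\ell\leq\eta^k\}$, and let $S_k$ consist of the remaining pairs with $p\in I_k$. By \eqref{dom},
\[
\sum_k\nu'(S_k)^{1/2}\lessapprox\sum_km_1(I_k)^{1/2}m_2(I_{k-1}\cup I_k\cup I_{k+1})^{1/2}\lesssim1.
\]
Since $\sum_k\nu'(S_k)\gtrapprox1$, some $S_k$ has measure $\gtrapprox1$. This proves the claim.

\emph{Step 3: choice of frame and scale.} Let $p^+=p^0+p^d$ and $p^\perp=(p^1,\dots,p^{d-1})$. Step 2 with $\ell=p^+$ gives a set $A=\{p^+\approx t\}$ with $\nu'(A\times A)\gtrapprox1$. Put
\[
h(p,q)=m_2\{q'\in A:\rho(p,q')\leq\rho(p,q)\}.
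\]
For each $p$ we have $m_2\{q\in A:h(p,q)\leq\eta\}\leq\eta$. So \eqref{dom} gives $\int_{A\times A}h\,d\nu'\gtrapprox1$. By Fubini's theorem there is $q_*\in A$ such that
\[
\nu'\{(p,q)\in A\times A:\rho(p,q_*)\leq\rho(p,q)\}\gtrapprox1.
\]
Apply Step 2 to this set with $\ell=\rho(\cdot,q_*)^2$, and dilate. We obtain a set of measure $\gtrapprox1$ on which
\[
p^+\approx q^+\approx q_*^+,\qquad\rho(p,q_*)\approx\rho(q,q_*)\approx1,\qquad\rho(p,q)\gtrapprox1.
\]

A null rotation and a boost, which together only multiply $p^+$ by a constant, arrange that $q_*^\perp=0$ and $q_*^+=1+s$. Then
\[
\rho(p,q_*)^2=\frac{q_*^+}{p^+}|p^\perp|^2+s^2\frac{(p^+-q_*^+)^2}{p^+q_*^+},\qquad
p^d=\frac{(p^+)^2-s^2-|p^\perp|^2}{2p^+}.
\]
On our set $p^+\approx1+s$. The first formula gives $|p^\perp|\lessapprox1$. It also gives $|p^+-s|\lessapprox1$ for $s\geq1$, and this bound is trivial for $s\leq1$. The second formula then gives $|p^d|\lessapprox1$. The same applies to $q$.

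Thus the set where $|y_1|,|y_2|\lessapprox1$ and $R\gtrapprox1$ has mass $\gtrapprox1$ for $|\Phi|^2\K\,d\mu^n$. Applying \eqref{thin} and Lemma \ref{affine} with $\ell=\kappa$ to the pairs $(1,j)$, we may also require that $|y_j|\lessapprox1$ for every $j$.

Put $X=(\tau,\xi)=(\sum\kappa(y_j),\sum y_j)$, so that
\begin{equation}\label{RX}
P=\Big(ns+\frac\tau{1+s},\,\xi\Big),\qquad R^2=\frac{2ns}{1+s}\tau+\frac{\tau^2}{(1+s)^2}-|\xi|^2.
\end{equation}
The region $\{|X|\lessapprox1,\ R\gtrapprox1\}$ has mass $\gtrapprox1$. So does its intersection with some cube of side $\eta$ in the variable $X$. Take $P_*$ in this intersection. The boost to the rest frame of $P_*$ has norm at most $2P_*^0[P_*,P_*]^{-1/2}\lessapprox1$. Apply this boost, and dilate so that $R=1$ at $P_*$. For any prescribed small constant $c_0$, we arrive at
\begin{equation}\label{cell}
\|1_{Q_0}\Phi\|\gtrapprox1,\qquad Q_0=\{\tfrac12\leq R\leq2,\ |\xi|\leq c_0,\ \tau>0\}.
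\end{equation}

\emph{Step 4: concentration in space-time.} Let $Q=\{\frac14\leq R\leq4,\ |\xi|\leq2c_0,\ \tau>0\}$. On $Q$ we have $\tau\asymp1$ by \eqref{RX}, and hence $\max|y_j|\asymp1$. If $|y_i|$ is the maximum, then $\sum_{j\neq i}y_i\cdot y_j=y_i\cdot\xi-|y_i|^2$. So for small $c_0$ there is $j$ with $y_i\cdot y_j\leq-c$.

Partition $\sr^d$ into cubes of a small fixed size. Only $O(1)$ products $A_1\times\dots\times A_n$ of these cubes meet $\{X\in Q\}$. Each such product has a pair of factors to which Lemma \ref{restr} applies, and $R\gtrsim1$ throughout it by \eqref{rho}. Estimating the other factors in $L^\infty$, we get
\begin{equation}\label{Lp}
\Big\|\prod_jU(g_j1_{A_j})\Big\|_{L^{7/4}}\lesssim\prod_j\|g_j\|_{L^2(A_j,\mu)}\lesssim1.
\end{equation}

Let $\chi(X)$ be smooth, supported in $Q$ and equal to one on $Q_0$, with derivatives bounded uniformly in $s$. Put
\[
V(\mathbf x)=\int e^{i\mathbf x\cdot X}\chi(X)F\,d\mu^n.
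\]
This is the sum of the products on the left of \eqref{Lp}, convolved with a kernel of bounded $L^1$ norm. So $\|V\|_{7/4}\lesssim1$. The image of $\mu^n$ under $X$ has density $(1+s)^{n-1}\sigma^{*n}(P)$, which is $\asymp1$ on $Q$ by Lemma \ref{conv}. Plancherel's theorem and \eqref{cell} therefore give $\|V\|_2\gtrapprox1$. By H\"older's inequality, $\|V\|_\infty\gtrapprox1$. In particular one of the products has $L^\infty$ norm $\gtrapprox1$, which gives \eqref{cubes} after a modulation.

Finally, $\chi e^\tau/\K(R)$ is a Lipschitz function of $X$ with bounded support. By mollification, it is uniformly within $O(\eta)$ of a function $\psi$ with $\|\widehat\psi\|_1\lesssim\eta^{-C}$. The bounds on $\kappa$, $\mu$ and $\rho$ give $\|e^{-\tau}\|\lesssim1$. Expanding $\psi$ in a Fourier integral, we obtain
\[
\|V\|_\infty\lesssim\eta+\eta^{-C}\sup_{\mathbf x}|\langle F,e^{-\tau+i\mathbf x\cdot X}\rangle|\lesssim\eta+\eta^{-C}\Theta(F),
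\]
since $e^{-\tau+i\mathbf x\cdot X}\in\M$. Hence $\Theta(F)\gtrapprox1$.
\end{proof}

\subsection{Near-maximisers}

\begin{lemma}\label{near}
There is $\varepsilon_0>0$ with the following property. If $F=g_1\otimes\dots\otimes g_n$, $\|F\|=1$ and $\varepsilon:=\|F-\Pi F\|\leq\varepsilon_0$, then $\|F-E\|\lesssim\varepsilon$ for some $E\in\M$.
\end{lemma}

\begin{proof}
Let $\Omega_L=\{L^{-1}<|y|<L\}$. Apply Lemma \ref{inverse} with $\lambda=\frac12$, multiply the $g_j$ by constants with product one, and remove a small ball about the origin from each $A_j$. We may then assume that
\begin{equation}\label{core}
\|g_j\|_{L^2(A_j,\mu)}\lesssim1\lesssim\Big|\int_{A_j}g_j\,d\mu\Big|,\qquad A_j\subset\Omega_{L_0/2},
\end{equation}
for a constant $L_0$. Write $\Omega=\Omega_{L_0}$; below we always take $L\geq L_0$. Note that $\|F-\Pi_{ij}F\|\leq\varepsilon$ for all $i\neq j$.

\emph{Step 1: a norm for the factors.} Let $\bar\rho$ be the function in \eqref{bar}. Put $W=w(\bar\rho)$ if $n=2$ and $W=1+w(\bar\rho)$ if $n\geq3$, and let $\|h\|_W^2=\int|h|^2W\,d\mu$. Lemma \ref{four} gives
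\begin{equation}\label{upper}
\|h_1\otimes\dots\otimes h_n\|\lesssim\prod_j\|h_j\|_W.
\end{equation}
In the other direction, we claim that for each $j$,
\begin{equation}\label{lower}
\int_{\prod_{i\neq j}A_i}\K(R)\prod_{i\neq j}|g_i(p_i)|^2\,d\mu^{n-1}\gtrsim W(p_j).
\end{equation}
Indeed, the mean of $\rho(p,\cdot)^2$ over a sphere $|z|=r$ in $\Omega$ is $2(p^0\phi_s(r)-s^2)\asymp\bar\rho(p)^2$. By Lemma \ref{affine}, the set $\{q\in\Omega:\rho(p,q)<\eta\bar\rho(p)\}$ has measure $O(\eta)$. For a small constant $\eta$, \eqref{core} and the Cauchy--Schwarz inequality show that $g_i$ has $L^1$ norm $\gtrsim1$ on the rest of $A_i$. Thus
\[
\int_{A_i}|g_i|^2w(\rho(p,\cdot))\,d\mu\gtrsim w(\bar\rho(p)).
\]
Apply this to a term $w(\rho_{ij})$ of $\K(R)$ and, if $n\geq3$, also to a term $w(\rho_{ik})$ with $i,k\neq j$. This proves \eqref{lower}.

It follows that $\|g_j\|_W\lesssim1$, and in particular $\|g_j\|_{L^2(\Omega_L)}\leq C_L$.

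\emph{Step 2: an approximate differential equation.} Approximating $1_{A_i}\,d\mu/dy$ in $L^2(\Omega)$, we find $\varphi_i\in C_c^1(\Omega)$ of bounded norm with $|\int\varphi_ig_i\,dy|\gtrsim1$. Fix a finite smooth partition of unity on $\mathbb S^{d-1}$ subordinate to caps of a small radius $\delta$. Call the part of $\Omega$ lying over such a cap a \emph{sector}. The pieces of $\varphi_i$ whose axes lie within $10\delta$ of any three given directions contribute $O(\delta^{1/2})$ in total to the integral. So we can successively choose four sectors $D$, with axes at least $10\delta$ apart, two assigned to $i=1$ and two to $i=2$, such that
\begin{equation}\label{nondeg}
\|g_i\|_{L^2(D)}\lesssim1\lesssim\|g_i\|_{H^{-1}(D)}.
\end{equation}

We shall twice use the following compactness argument. Since $L^2(D)$ embeds compactly in $H^{-1}(D)$, the functions satisfying \eqref{nondeg} form a weakly compact set which omits zero. The parameter $s$ ranges over the compact set $[0,\infty]$, and there are finitely many sectors. Finally, if the product of a nonzero $L^2$ function and a real-analytic function on a connected open set vanishes, then the analytic function is zero.

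Let $D$ be assigned to $i$. For every $s\in[0,\infty]$, the functions $1,v_1,\dots,v_d$ are linearly independent on $D$. So compactness gives
\[
\|(c_0+c\cdot v)g_i\|_{H^{-1}(D)}\gtrsim|c_0|+|c|\qquad(c_0\in\mathbb C,\ c\in\mathbb C^d).
\]
By the Hahn--Banach theorem there are $\psi_1,\dots,\psi_d\in H_0^1(D)$, of bounded norm, such that $\int\psi_lg_i\,dz=0$ and $\int\psi_lv_kg_i\,dz=\delta_{kl}$.

Following \cite{D}, consider the vector fields
\[
T=(v(y)-v(z))\wedge(\nabla_y-\nabla_z).
\]
They annihilate $y+z$ and $\kappa(y)+\kappa(z)$. Let $j\neq i$, and let $O$ be the part of $\Omega_L$ at angle more than $2\delta$ from the axis of $D$. By \eqref{rho}, $w(\rho)\geq c_L$ on $O\times D$. So on this set $g_j(y)g_i(z)$ is within $C_L\varepsilon$, in $L^2$, of a function of $y+z$ and $\kappa(y)+\kappa(z)$. Therefore
\begin{equation}\label{T}
\|T(g_j\otimes g_i)\|_{H^{-1}(O\times D)}\leq C_L\varepsilon.
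\end{equation}

For each $k$, fix some $l\neq k$ and test the $(k,l)$ component of \eqref{T} against $\psi_l(z)$. The only derivative of $g_j$ that survives is $\partial_kg_j$, with coefficient one. We obtain
\begin{equation}\label{ode}
\|\nabla g_j-B_Dg_j\|_{H^{-1}(O)}\leq C_L\varepsilon,\qquad B_D(y)=M_Dv(y)+\alpha_D.
\end{equation}
Here the matrix $M_D$ and the vector $\alpha_D$ are bounded. They are determined by $g_i$ and the $\psi_l$, so they do not depend on $j$ or $L$.

\emph{Step 3: the coefficients.} Let $D$ be assigned to $1$ and $D'$ to $2$. Write $B=B_D=Mv+\alpha$ and $B'=B_{D'}=M'v+\alpha'$. Substituting \eqref{ode} into \eqref{T}, and taking the curl of \eqref{ode}, we find that
\begin{align*}
\big\|(v(y)-v(z))\wedge(B(y)-B'(z))\,g_2(y)g_1(z)\big\|_{H^{-1}(D'\times D)}&\lesssim\varepsilon,\\
\|(\operatorname{curl}B)\,g_2\|_{H^{-2}(D')}&\lesssim\varepsilon.
\end{align*}
The left-hand sides are seminorms in $(M,\alpha,M',\alpha')$. We claim that, for every $s\in[0,\infty]$ and all nonzero $g_1\in L^2(D)$ and $g_2\in L^2(D')$, their common kernel is
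\[
\mathcal N=\{M=M'\in\mathbb CI,\ \alpha=\alpha'\}.
\]
Both seminorms clearly vanish on $\mathcal N$. Conversely, if both vanish, then by analyticity $\operatorname{curl}B=0$ on $\sr^d\setminus\{0\}$ and
\[
(\omega-\omega')\wedge(M\omega+\alpha-M'\omega'-\alpha')=0\qquad(\omega,\omega'\in\mathbb S^{d-1}).
\]
Separate this identity according to parity in $\omega$ and in $\omega'$. We get $\alpha=\alpha'$ and $M\omega\wedge\omega'=\omega\wedge M'\omega'$, and we see that $\omega\wedge M\omega$ equals a constant $\Xi$. The circulation of $B$ around the circle $|y|=r$ in the $(k,l)$ plane is $2\pi r|v|\,\Xi_{kl}$. It cannot depend on $r$, whereas $r|v|$ is strictly increasing. So $\Xi=0$. Thus every real vector is an eigenvector of $M$, whence $M\in\mathbb CI$, and then $M'=M$. This proves the claim.

Since $\mathcal N$ is a fixed subspace, and tensor products of weakly convergent sequences converge weakly, the compactness argument shows that $(M,\alpha,M',\alpha')$ is within $O(\varepsilon)$ of $\mathcal N$. This holds for all four pairs $(D,D')$. Hence there are bounded $\alpha_0\in\mathbb C$ and $\alpha\in\mathbb C^d$ such that the coefficients of all four fields $B_D$ are within $O(\varepsilon)$ of those of $\alpha_0v+\alpha$.

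For each $j$, two of the sectors are assigned to an index other than $j$, and the corresponding sets $O$ cover $\Omega_L$. Put
\[
\gamma(y)=\exp(\alpha_0\kappa(y)+\alpha\cdot y).
\]
Then \eqref{ode} and a partition of unity give $\|\nabla(g_j/\gamma)\|_{H^{-1}(\Omega_L)}\leq C_L\varepsilon$. Ne\v cas's inequality states that $\inf_c\|h-c\|_{L^2}\leq C\|\nabla h\|_{H^{-1}}$ on any bounded connected Lipschitz domain \cite[Chapter I, Proposition 1.2]{T}. Taking $c_j$ to be the mean of $g_j/\gamma$ over $\Omega$, we conclude that
\begin{equation}\label{local}
\|g_j-c_j\gamma\|_{L^2(\Omega_L)}\leq C_L\varepsilon\qquad\text{for all }L\geq L_0.
\end{equation}
By \eqref{core}, $|c_j|\asymp1$ when $\varepsilon$ is small.

\emph{Step 4: decay of $\gamma$.} If $\varepsilon$ is small in terms of $L$, then \eqref{local} and $\|g_j\|_W\lesssim1$ give
\[
\int_{1<|y|<L}|\gamma|^2\frac{dy}{|y|}\leq C,
\]
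with $C$ independent of $L$. If $\re\alpha_0\geq0$, then $|\gamma|\geq1$ on a half-space, which is impossible for large $L$. So $\log|\gamma|$ is concave.

Suppose that $|\gamma(y_*)|\geq\frac12$ for some $|y_*|=L$. Then $|\gamma|\gtrsim1$ on the convex hull of $y_*$ and the unit ball, and the integral is $\gtrsim\log L$. Hence, for a large constant $L_1$ and small $\varepsilon_0$, we have $|\gamma|<\frac12$ on $|y|=L_1$. Since $\gamma(0)=1$, concavity gives
\begin{equation}\label{decay}
|\gamma(y)|\leq2^{-|y|/L_1}\qquad(|y|\geq L_1).
\end{equation}
Therefore $\|\gamma\|_W\lesssim1$, and $E:=\bigotimes_jc_j\gamma$ belongs to $\M$.

\emph{Step 5: the tails.} Let $G=F-E$ and $\Gamma=\sum_j\|g_j-c_j\gamma\|_W<\infty$. By \eqref{upper} and telescoping, $\|G\|\lesssim\Gamma$. Fix $j$ and put
\[
Z=\{y_j\notin\Omega_L,\ y_i\in A_i\text{ for all }i\neq j\}.
\]
Fix also some $i\neq j$. On $Z$, either $\kappa(y_i)/\kappa(y_j)$ or its reciprocal is at most $L_0/L$. So by Lemma \ref{affine}, $Z$ is $CL^{-1/2}$-thin for the pair $(i,j)$. Since $G-\Pi_{ij}G=F-\Pi_{ij}F$, \eqref{thin} gives
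\[
\|1_ZG\|\leq\varepsilon+CL^{-1/4}\Gamma.
\]

Now write
\[
G=(g_j-c_j\gamma)\otimes\bigotimes_{i\neq j}g_i+c_j\gamma\otimes\Big(\bigotimes_{i\neq j}g_i-\bigotimes_{i\neq j}c_i\gamma\Big).
\]
On $Z$, the second term has norm $O(\varepsilon)$, by \eqref{upper} and by \eqref{local} with $L=L_0$. The first has norm $\gtrsim\|(g_j-c_j\gamma)1_{\Omega_L^c}\|_W$ there, by \eqref{lower}. Adding the contribution of $\Omega_L$ from \eqref{local} and summing over $j$, we get
\[
\Gamma\leq C_L\varepsilon+CL^{-1/4}\Gamma.
\]
Taking $L$ to be a large constant yields
\begin{equation}\label{factors}
\|F-E\|\lesssim\sum_j\|g_j-c_j\gamma\|_W\lesssim\varepsilon,
\end{equation}
as required.
\end{proof}

\subsection{Conclusion}
Let $\|F\|=1$, and write $J=\|\Pi F\|$ and $\Theta=\Theta(F)$. Since $\langle F,E_\zeta\rangle=\langle\Pi F,E_\zeta\rangle$, we have $\Theta\leq J$. Lemma \ref{near} gives
\begin{equation}\label{add}
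1-J^2=\varepsilon^2\geq c(1-\Theta^2),
\end{equation}
the case $\varepsilon>\varepsilon_0$ being trivial. It also shows that $J=1$ only if $F\in\M$.

We may assume that $J>0$. Lemma \ref{inverse} with $\lambda=J/2$ gives $J\leq2\Theta^{1/C}$. Hence $J\leq\Theta^{1/(2C)}$ when $\Theta\leq\Theta_0:=4^{-C}$. When $\Theta\geq\Theta_0$ we have $1-\Theta^2\geq\Theta_0^2\log\Theta^{-2}$, so \eqref{add} gives
\[
J^2\leq e^{-c(1-\Theta^2)}\leq\Theta^{2c\Theta_0^2}.
\]
This proves \eqref{refined}. Estimate \eqref{stable} follows because $1-x^\theta\geq\theta(1-x)$ on $[0,1]$. \qed

\section{Proof of Corollaries \ref{null} and \ref{seq}}

We begin with Corollary \ref{null}. Up to a constant factor, $\|\cdot\|_\beta$ is the norm associated with $\rho^{d-2+4\beta}(\rho^2+4s^2)^{-1/2}$. This is a multiple of a weight of type $(d-2+4\beta,\,d-3+4\beta)$. By Plancherel's theorem,
\[
\big\||\Box|^\beta(u_1\overline{u_2})\big\|_{L^2}^2=(2\pi)^{1-3d}\int_{\HH^4}F(p,q)\overline{F(p',q')}\,\rho(p,q')^{4\beta}\,\delta(p+q-p'-q')\,d\sigma^4.
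\]
In the rest frame of $p+q$, let $\omega$ and $\omega'$ be the directions of $p$ and $p'$. Then $\rho(p,q')=\frac12\rho(p,q)|\omega+\omega'|$. So, as in \cite{BJO,CS}, the right-hand side equals $\langle F,\mathcal BF\rangle_\beta$, where $\mathcal B$ averages on each sphere against the probability density proportional to $|\omega+\omega'|^{4\beta}$.

The operator $\mathcal B$ is self-adjoint and fixes constants. Its kernel is positive and integrable, so its eigenvalues on spherical harmonics of positive degree have modulus less than one and tend to zero. Hence
\[
\|F\|_\beta^2-\big\||\Box|^\beta(u_1\overline{u_2})\big\|_{L^2}^2\asymp\|F-\Pi F\|_\beta^2,
\]
with constants depending only on $d$ and $\beta$. If $\beta\geq\frac{3-d}4$, both exponents of the weight are nonnegative, and \eqref{add} gives the result. If $\beta<\frac{3-d}4$, the second exponent is negative, while the hypotheses on $\beta$ ensure that $\|E_\zeta\|_\beta<\infty$. The example in Section \ref{last} then shows that the estimate fails. \qed

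\medskip
We turn to Corollary \ref{seq}. The sequences described there are maximising by \cite[Lemma 2]{J} and \eqref{five}. For the converse, let $(f_k)$ be maximising and suppress the index $k$. Put $g=\phi_1\widehat f$, $F=g\otimes g$ and $\mathcal P=\int p\,|g|^2d\sigma$, and normalise so that $\mathcal P^0=1$. Since $K_1=\frac12\rho^3(\rho^2+4)^{-1/2}$, we have
\[
\frac{\|u\|_{L^4}^4}{\mathbf{KG}(5)}\leq\int|F|^2K_1\,d\sigma^2\leq\frac12\int|F|^2\rho^2\,d\sigma^2\leq[\mathcal P,\mathcal P]\leq1.
\]
The resulting bound is sharp by \cite{J}, so every term tends to one. Thus $\|F-\Pi F\|/\|F\|\to0$ and $\mathcal P\to(1,0)$. Moreover, for each fixed $N$, the set $\{\rho\leq N\}$ carries a proportion $o(1)$ of $\|F\|^2$.

Apply the proof of Lemma \ref{near}. It uses a modulation, a Lorentz transformation $\Lambda$, and a dilation which changes the mass from $1$ to some $s$. In the new variables, \eqref{lower} shows that $\{\rho\leq2L_0\}$ carries a fixed proportion of $\|F\|^2$. Hence $s\to0$, and so $W\asymp p^0$. The new vector $\mathcal P'$ satisfies $(\mathcal P')^0\asymp\|g\|_W^2\asymp1$ and $[\mathcal P',\mathcal P']\gtrsim\|F\|^2=1$. Since $\mathcal P'$ is parallel to $\Lambda\mathcal P$ and $\mathcal P\to(1,0)$, the transformations $\Lambda$ are bounded.

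Undo $\Lambda$ and the modulation, but not the dilation. Since $p^0d\sigma=dy$, \eqref{factors} gives
\[
\|g-c\,e^{i\mathbf x\cdot p}e^{-[\zeta,p]}\|_{L^2(dy)}\to0,\qquad|c|\asymp1.
\]
Here $\mathbf x$ and $\zeta$ are real, and by \eqref{decay} $\zeta$ stays in a compact subset of the open forward cone. By Lorentz invariance, $\int p\,e^{-2[\zeta,p]}d\sigma$ is parallel to $\zeta$. So $\mathcal P\to(1,0)$ forces the spatial part of $\zeta$ to tend to zero, and we may drop that part at the cost of an error $o(1)$. Undoing the dilation gives the result, with $a=s\zeta^0\to0$. \qed

\section{Proof of Proposition \ref{fail}}\label{last}

Let $n=2$ and fix $d\geq2$ and $s\geq0$. Consider any weight of type $(a,b)$ with $b<0$ for which the $E_\zeta$ have finite norm. This covers the first part of the proposition, where $(a,b)=(0,-1)$, and the remaining case of Corollary \ref{null}.

Write $e_\zeta=E_\zeta/\|E_\zeta\|$ and $e=e_{(1,0)}$. Regard the directions of forward timelike vectors as points of hyperbolic space. We claim that $\langle e_\zeta,e\rangle\to0$ uniformly as the distance between the directions of $\re\zeta$ and $(1,0)$ tends to infinity.

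Indeed, up to an arbitrarily small error in norm, $e$ is supported where the direction of $P$ lies in a fixed hyperbolic ball. The function $|e_\zeta|$ is invariant under rotations about the direction of $\re\zeta$. These rotations produce $N$ disjoint copies of that ball, where $N$ tends to infinity with the distance. So the ball carries at most $1/N$ of $\|e_\zeta\|^2$, which proves the claim.

Given $\eta>0$, choose a compact set $A\subset\HH$ on which $p^0\pm p^d>0$, and a multiple $h$ of $e^{-p^0}1_A$, such that $\|h\otimes h-e\|<\eta$. Let $h_r$ and $e^{(r)}$ be the images of $h$ and $e$ under the boost of rapidity $r$ along the last axis. Put $F=(h+h_r)\otimes(h+h_r)$.

As $r\to\infty$, $\rho$ tends to infinity uniformly on the support of $h\otimes h_r$. Since $b<0$, it follows that $\|h\otimes h_r\|\to0$. Thus
\[
\|F-(e+e^{(r)})\|\leq2\eta+o(1).
\]
The function $e+e^{(r)}$ is fixed by $\Pi$. By the claim, its norm tends to $\sqrt2$, and every $e_\zeta$ is almost orthogonal to at least one of $e$ and $e^{(r)}$. Hence $\Theta(e+e^{(r)})\leq2^{-1/2}+o(1)$. Letting $r\to\infty$ and then $\eta\to0$ gives the required sequence.

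Finally, let $d=2$ and $s=0$. In polar coordinates,
\[
\|F\|^2=c\iint_{\mathbb S^1\times\mathbb S^1}\frac{h_1(\omega)h_2(\omega')}{|\omega-\omega'|}\,d\omega\,d\omega',\qquad h_j(\omega)=\int_0^\infty|g_j(r\omega)|^2\frac{dr}{\sqrt r}.
\]
The kernel is not integrable on $S\times S$ for any set $S$ of positive measure, since the autocorrelation of $1_S$ is continuous and positive at zero. So $\|F\|<\infty$ forces $h_1h_2=0$ almost everywhere. In particular $\|E_\zeta\|=\infty$. Moreover, if $\|F\|<\infty$, then $F$ and $F^*=g_2\otimes g_1$ have disjoint supports. As $\Pi F=\Pi F^*$, we conclude that
\[
\|u_1u_2\|_{L^2}^2=\|\Pi F\|^2\leq\tfrac14\|F+F^*\|^2=\tfrac12\|F\|^2.
\]
This completes the proof. \qed

\end{document}
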